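\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
\newcommand{\act}{\triangleright}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Prim}{Prim}
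\DeclareMathOperator{\cross}{cr}

\title[Prime ideals of the REA]{Prime ideals of the reflection equation algebra and Bruhat cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the torus-stable prime ideals of the reflection equation algebra (REA) of any simply connected semisimple group, when $q$ is not a root of unity. Each is uniquely the sum of a $U_q(\mathfrak g)$-stable prime $J$ and the ideal of quantum minors defining a Bruhat cell closure. The cells that occur form a Bruhat interval, determined by the corner minors that are nilpotent modulo $J$. We also find all inclusions between these primes.

For transcendental $q$ we deduce a classification of the primitive ideals up to the torus action, and the Dixmier--Moeglin equivalence. For $SL_N$ and $GL_N$ the interval is given by a closed formula in the highest weight.
\end{abstract}
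\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An invertible $N\times N$ matrix $g$ has two classical invariants. One is its conjugacy class $C$. The other is the permutation $w$ for which $g$ lies in the Bruhat cell $B^-wB$; it records which minors in the leftmost columns of $g$ vanish. The two invariants constrain each other. Let $p(C)$ be the largest dimension of an eigenspace of $g$, and put
\[\cross(w)=\max_k\#\{j\le k: w(j)>k\}.\]
By a theorem of Chan, Lu and To \cite{CLT},
\begin{equation}\label{eq:classical}
C\cap B^-wB\neq\emptyset\quad\Longleftrightarrow\quad \cross(w)+p(C)\le N .
\end{equation}
For a general semisimple group $G$ with maximal torus $T$, the condition is $w\le m_C$ in the Bruhat order, for a certain involution $m_C$. Evens and Lu \cite{EL} showed that the nonempty intersections are the $T$-orbits of symplectic leaves of the Semenov-Tian-Shansky Poisson structure on $G$.

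This Poisson structure is quantized by the \emph{reflection equation algebra} $\cA=\mathcal O_q(G)$, whose modules are the operator solutions of the reflection equation. Its center is well understood. For $GL_N$, Jordan and White \cite{JW} wrote the generators as explicit sums of quantum minors, with quantized conjugacy classes as one motivation. They also recovered $U_q(\mathfrak{gl}_N)$ from the REA by inverting, and taking square roots of, certain principal minors.

The center, however, sees only the characteristic polynomial, and the quantum group sees only the open cell. The full quantum counterpart of the picture above is the classification of the prime and primitive ideals of $\cA$. For the other standard quantization of $G$, the FRT algebra, such a classification was obtained in the 1990s by Hodges--Levasseur and Joseph \cite{HL,J}. For the REA it has, to our knowledge, been available only for $2\times2$ matrices \cite{Eb}. Here we treat every $G$.

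\subsection{Statement of results}
Let $G$ be a simply connected semisimple complex group, with Weyl group $W$, weight lattice $P$ and root lattice $Q$. Let $q\in\CC^\times$ not be a root of unity. We identify $\cA$ with the subalgebra of $U=U_q(\mathfrak g)$ on which the adjoint action is locally finite. Both $U$ and $T$ act on $\cA$.

For a dominant weight $\lambda$ and $\xi\in V(\lambda)^*$, let $r_\xi\in\cA$ be the matrix coefficient pairing $\xi$ with the highest weight vector. For the $k$th fundamental weight of $SL_N$, these are the quantum minors in the first $k$ columns. Let $I_w$ be the span of those $r_\xi$ for which $\xi$ vanishes on $U^-v_{w\lambda}$, where $v_{w\lambda}$ is the extremal vector. Their classical limits define $\overline{B^-wB}$. The \emph{corner minor} $D_i$ is the element $r_\xi$ with $\xi$ dual to the lowest weight vector of $V(\omega_i)$.

For a $U$-stable prime ideal $J$ of $\cA$, put
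\[\Pi(J)=\{i: D_i\text{ is nilpotent modulo }J\},\qquad m(J)=w_0w_{\Pi(J)},\]
where $w_\Pi$ is the longest element of the parabolic subgroup given by $\Pi$.

\begin{Theorem}[see Theorems \ref{thm:primes} and \ref{thm:interval}]\label{main}
The $T$-stable prime ideals of $\cA$ are exactly the ideals
\[\fp(J,w)=J+\cA I_w,\qquad J\text{ a $U$-stable prime},\quad w\le m(J).\]
If $w\not\le m(J)$, then $J+\cA I_w=\cA$. Moreover:
\begin{enumerate}
\item $\fp(J,w)\subseteq\fp(J',w')$ if and only if $J\subseteq J'$ and $w\le w'$.
\item $\cA/\fp(J,w)$ and $\cA/J$ have the same Goldie rank.
\item $m(J)$ is an involution fixing the simple roots indexed by $\Pi(J)$.
\end{enumerate}
\end{Theorem}

No radical or saturation is needed in the formula for $\fp(J,w)$.

For $t\in T$, let $L(t)$ be the simple $U$-module with a highest weight vector on which $K_\lambda$ acts by $t(\lambda)$, and put $J(t)=\Ann_\cA L(t)$. Write $\Prim_{J,w}$ for the set of primitive ideals of $\cA$ whose largest $T$-stable subideal is $\fp(J,w)$.

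\begin{Theorem}[see Section \ref{sec:prim}]\label{main-prim}
Let $q$ be transcendental. Then
\[\Prim\cA=\bigsqcup_{J\in\{J(t)\,:\,t\in T\}}\ \bigsqcup_{w\le m(J)}\Prim_{J,w}.\]
Each $\Prim_{J,w}$ is a single $T$-orbit. It is a torus of dimension $\dim\ker(1+w)$, whose character lattice $\Gamma$ satisfies
\[2\bigl(P\cap\ker(1+w)\bigr)\subseteq\Gamma\subseteq Q\cap\ker(1+w).\]
A prime ideal of $\cA$ is primitive if and only if it is locally closed, if and only if it is rational.
\end{Theorem}

Now let $G=SL_N$, and let $\epsilon_1,\dots,\epsilon_N$ be the weights of the vector representation. Put
\[x_j=t(\epsilon_j)^2q^{2(\rho,\epsilon_j)}.\]
The central character of $L(t)$ records the multiset of the $x_j$. A \emph{chain} is a sequence $j_1<\dots<j_p$ with every ratio $x_{j_a}/x_{j_{a+1}}$ in $\{q^2,q^4,q^6,\dots\}$. Let $p(t)$ be the greatest length of a chain. The following is the quantum form of \eqref{eq:classical}.

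\begin{Theorem}[see Section \ref{sec:typeA}]\label{main-A}
Let $G=SL_N$ and let $q$ be transcendental. Then
\[m(J(t))=(1\ \ N)(2\ \ N-1)\cdots(l\ \ N+1-l),\qquad l=\min\bigl(N-p(t),\lfloor N/2\rfloor\bigr).\]
Equivalently, $w\le m(J(t))$ if and only if $\cross(w)+p(t)\le N$.
\end{Theorem}

For a permutation $w$, the number $\dim\ker(1+w)$ counts the cycles of even length. The primitive ideals for $GL_N$ follow from those for $SL_N$: the quantum determinant acts on a simple module by a nonzero scalar, which can be normalized by rescaling the generators.

\begin{Example}
For $N=2$, the primitive ideals with $w=1$ are the $J(t)$. Those with $w\ne1$ are the kernels of the characters that kill the principal $1\times1$ minor.

For any $N$, suppose that no ratio $x_j/x_k$ with $j\neq k$ lies in $q^{2\ZZ}$. Then there are exactly $N!$ orbits of primitive ideals with this central character, of which only one is visible from $U$.

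For $N=4$, the ideal $J(t)$ gives $1$ orbit if $p(t)=4$, gives $20$ orbits if $p(t)=3$, and gives $24$ otherwise.
\end{Example}

\begin{Remark}
We prove Theorem \ref{main} for every noetherian algebra with a quantum moment map (Definition \ref{def:ham}). Such maps are a basic structure on the algebras that quantize character varieties \cite{BBJ}.
\end{Remark}

\begin{Remark}
Three refinements are not settled here. The lattice $\Gamma$ is determined only up to an elementary abelian $2$-group. Outside type $A$ we give a test for $\Pi(J(t))$ on the highest weight vector (Lemma \ref{lem:test}), but no closed formula. Finally, we do not treat the primes of $\mathcal O_q(Mat_N)$ that contain the quantum determinant.
\end{Remark}

\subsection{Relations to other works}
The case $w=1$ is the ideal theory of $U$ itself, due to Joseph and Letzter \cite{JL95}. Their analogue of Duflo's theorem is the reason for the assumption on $q$ in Theorem \ref{main-prim}. Ebrahim \cite{Eb} computed the prime spectrum of the $2\times2$ REA. One-dimensional representations were studied by Mudrov \cite{Mu} and by Kolb and Stokman \cite{KS}.

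The closest work in higher rank is that of De Commer and Moore \cite{DM,Mo}. They classify the irreducible bounded $*$-representations of the REA in type $A$, for $0<q<1$, and they too sort representations by the vanishing of quantum minors. Our results involve no unitarity and hold in all types.

The twist that relates the REA to the FRT algebra is only a linear isomorphism, so the results of \cite{HL,J} do not transfer. Indeed, the FRT algebra has finitely many primes stable under its torus, all completely prime, while $\cA$ has matrix quotients of unbounded size. For the FRT algebra, too, the strata were first determined up to finite $2$-groups; Yakimov \cite{Y} later removed that ambiguity.

Several ideas in the proof are borrowed. Lemma \ref{lem:cell} adapts the normal element argument of Joseph \cite[Chapter 9]{J} and Gorelik \cite{Go}. Proposition \ref{prop:step} is a slice argument of the kind used in Cauchon's deleting derivations \cite{Ca}. Theorem \ref{thm:trans} is a noncommutative relative of homological Kleiman transversality \cite{MS}. The shape $w_0w_\Pi$ of the classical involutions $m_C$ is known from \cite{CCC,CLT}. Lemma \ref{lem:swap} is the quantum version of a lemma of Duflo \cite{Du}.

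\subsection{Outline of paper}
Section \ref{sec:prelim} fixes conventions. Section \ref{sec:minors} introduces the algebra of minors and attaches a cell to each prime. Section \ref{sec:step} shows that neighbouring cells differ, after localization, by one skew Laurent variable. Section \ref{sec:trans} shows that this localization loses nothing. Section \ref{sec:class} proves Theorems \ref{main} and \ref{main-prim}, and Section \ref{sec:typeA} proves Theorem \ref{main-A}.

\section{Preliminaries}\label{sec:prelim}

This section recalls the REA, quantum moment maps, and some ring theory.

\subsection{The quantum group and the REA}
Let $\alpha_i$ and $\omega_i$ be the simple roots and fundamental weights, let $P^+$ be the set of dominant weights, and put $\rho=\sum\omega_i$. Short roots have $(\alpha,\alpha)=2$. We fix a logarithm of $q$, so that $q^a$ is defined for $a\in\QQ$. Then $q^a=1$ only for $a=0$.

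The algebra $U$ has generators $E_i$, $F_i$ and $K_\lambda$ for $\lambda\in P$, with the conventions of \cite{Ja}. Writing $K_i=K_{\alpha_i}$,
\[\Delta(E_i)=E_i\ot1+K_i\ot E_i,\qquad \Delta(F_i)=F_i\ot K_i^{-1}+1\ot F_i .\]
It is a noetherian domain. The $E_i$ generate $U^+$, the $F_i$ generate $U^-$, and $U^{\ge0}$ is generated by $U^+$ and the $K_\lambda$. The adjoint action is $u\act x=u_{(1)}xS(u_{(2)})$.

A vector has weight $\gamma\in P$ if each $K_\lambda$ acts on it by $q^{(\lambda,\gamma)}$. The words \emph{graded} and \emph{homogeneous} refer to weights, so graded ideals are the same as $T$-stable ones. The simple module $V(\lambda)$, for $\lambda\in P^+$, has extremal vectors $v_{w\lambda}$.

The universal $R$-matrix satisfies
\[\cR\Delta=\Delta^{op}\cR,\qquad(\Delta\ot1)\cR=\cR_{13}\cR_{23},\qquad(1\ot\Delta)\cR=\cR_{13}\cR_{12}.\]
Its inverse has the form
\[\cR^{-1}=\Bigl(\sum_a f_a\ot e_a\Bigr)q^{-\Omega}.\]
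Here $f_a\in U^-$ and $e_a\in U^+$ have weights $-\beta_a$ and $\beta_a$, and the only term with $\beta_a=0$ is $1\ot1$. The operator $q^{\Omega}$ acts by $q^{(\mu,\nu)}$ on a tensor of weights $\mu,\nu$.

For $V=V(\lambda)$, let $L_V\in\End(V)\ot U$ be the image of $\cR^{-1}\cR_{21}^{-1}$. Since $\cR_{21}\cR$ commutes with $\Delta(U)$, the two maps
\[V^*\ot V\to U,\qquad\xi\ot v\mapsto\langle\xi|L_V^{\pm1}|v\rangle,\]
are $U$-linear for the adjoint action.

\begin{Theorem}[{\cite{JL94}, \cite[Chapter 7]{J}; see \cite[Chapter 3]{VY} for general $q$}]
Let $\cA\subset U$ be the subalgebra of ad-locally finite elements. Then $\cA=\bigoplus_{\lambda\in P^+}U\act K_{-2\lambda}$, and $L_{V(\lambda)}$ identifies $V(\lambda)^*\ot V(\lambda)$ with $U\act K_{-2\lambda}$. The algebra $\cA$ is noetherian, and $\Delta(\cA)\subseteq U\ot\cA$.
\end{Theorem}

\subsection{Hamiltonian algebras}
\begin{Definition}\label{def:ham}
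A \emph{Hamiltonian algebra} is a noetherian $U$-module algebra $X$ that is a sum of modules $V(\lambda)$, together with a $U$-linear algebra homomorphism $\cA\to X$ such that
\begin{equation}\label{eq:moment}
ax=(a_{(1)}\act x)\,a_{(2)}\qquad(a\in\cA,\ x\in X).
\end{equation}
We omit the homomorphism from the notation.
\end{Definition}

The algebra $\cA$ is Hamiltonian. So is the quotient of a Hamiltonian algebra by a $U$-stable ideal.

\subsection{Localization}
We use the following standard facts without comment.
\begin{itemize}
\item A noetherian ring can be localized at any Ore set. Ideals extend to ideals, and every ideal of the localization is the extension of its preimage.
\item An Ore set in a prime noetherian ring either contains $0$ or consists of regular elements. In the second case the localization is prime.
\item The Goldie rank of a prime noetherian ring is unchanged by a nonzero Ore localization, and by a skew Laurent extension.
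\item A nonzero $P$-graded ring is prime if any two nonzero graded ideals have nonzero product.
\end{itemize}
We say that $x$ and $y$ \emph{$q$-commute} if $xy\in\CC^\times yx$.

\begin{Lemma}\label{lem:ore}
Let $d$ be a homogeneous element of a graded algebra $Y$. Suppose each homogeneous $x\in Y$ has a depth in $\ZZ_{\ge0}$, and
\[dx=c\,xd+\sum_jx_jr_j,\]
where $c\in\CC^\times$, each $x_j$ is homogeneous of smaller depth than $x$, and each $r_j$ $q$-commutes with $d$. Then the powers of $d$ form an Ore set.
\end{Lemma}
\begin{proof}
Multiply the identity by $d^{n-1}$ on the left, or on the right. Induction on the depth gives $d^nx\in Yd$ and $xd^n\in dY$ whenever $n$ exceeds the depth of $x$. Iterating gives the Ore conditions for all powers of $d$.
\end{proof}

\section{Quantum minors and Bruhat cells}\label{sec:minors}

In this section we work out how the minors $r_\xi$ commute with a Hamiltonian algebra, and use the result to attach an element of $W$ to each prime ideal.

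\subsection{The algebra of minors}
For $\xi\in V(\lambda)^*$ put
\[r_\xi=\langle\xi|L_{V(\lambda)}|v_\lambda\rangle=\sum_a\xi(f_av_\lambda)\,e_aK_{-2\lambda}.\]
These elements form a subspace $R(\lambda)\cong V(\lambda)^*$ of $\cA$, and we set $R=\bigoplus_{\lambda\in P^+} R(\lambda)$. If $\xi$ is supported on the weight space $V(\lambda)_\mu$, we call $r_\xi$ \emph{pure of type} $(\lambda,\mu)$. Its weight is then $\lambda-\mu$. A subspace of $R$ is \emph{bigraded} if it is spanned by pure elements.

\begin{Proposition}\label{prop:R}
Let $r_\xi$ and $r_\eta$ have types $(\lambda,\mu)$ and $(\lambda',\mu')$.
\begin{enumerate}
\item $r_\xi r_\eta=q^{-(\lambda,\lambda'-\mu')}r_{\eta\cdot\xi}$, where $\eta\cdot\xi$ is the restriction of $\eta\ot\xi$ to $V(\lambda+\lambda')\subseteq V(\lambda')\ot V(\lambda)$.
\item $E_i\act r_\xi=r_{E_i\xi}$.
\item $\Delta(r_\xi)=\sum_ae_aK_{-\lambda-\mu-\beta_a}\ot r_{\xi\circ f_a}$.
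\item $\cA R(\lambda)=\cA$.
\end{enumerate}
\end{Proposition}
\begin{proof}
We have $r_\xi=\langle\xi|\cR^{-1}|v_\lambda\rangle K_{-\lambda}$. Thus (1) follows from $(\Delta\ot1)\cR^{-1}=\cR_{23}^{-1}\cR_{13}^{-1}$, and (3) from $(1\ot\Delta)\cR^{-1}=\cR_{12}^{-1}\cR_{13}^{-1}$. Part (2) holds because $E_iv_\lambda=0$. For (4), the entries of $L_V^{-1}$ are ad-locally finite, so they lie in $\cA$. Now take the diagonal entry of $L_V^{-1}L_V=1$ at $v_\lambda$.
\end{proof}

By (1), $R$ is an algebra and $R(\lambda)R(\lambda')=R(\lambda+\lambda')$. It is a bicharacter twist of the opposite of the quantum flag algebra $\bigoplus V(\lambda)^*$, so it is noetherian (\cite[\S9.1]{J}, \cite[\S I.8]{BG}).

Let $X$ be a Hamiltonian algebra, or $X=R$. By \eqref{eq:moment} and (3), for $x\in X$ of weight $\gamma$,
\begin{equation}\label{eq:comm}
r_\xi\,x=q^{-(\lambda+\mu,\gamma)}x\,r_\xi+\sum_{\beta_a\neq0}q^{-(\lambda+\mu+\beta_a,\gamma)}(e_a\act x)\,r_{\xi\circ f_a}.
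\end{equation}
Define operators on $R$ by $\partial_jr_\xi=r_{\xi\circ F_j}$. They raise $\mu$ by $\alpha_j$. By (1) and the formula for $\Delta(F_j)$, if $r$ has type $(\lambda,\mu)$ then
\begin{equation}\label{eq:leibniz}
\partial_j(rr')=\partial_j(r)r'+q^{-(\alpha_j,\lambda+\mu)}r\,\partial_j(r').
\end{equation}

\begin{Definition}
A subspace of $R$ is \emph{admissible} if it is bigraded and stable under every $\partial_j$.
\end{Definition}

If $\fa$ is admissible, then $\fa X=X\fa$. One inclusion is \eqref{eq:comm}, and the other follows from \eqref{eq:comm} by descending induction on $\mu$. In particular, admissible left ideals of $R$ are two-sided.

\subsection{The ideals of Bruhat cells}
For $w\in W$, let $I_w$ be the span of the $r_\xi$ with $\xi(U^-v_{w\lambda})=0$. Let $I^w$ be the span of the $r_\xi$ with $\xi(U^+v_{w\lambda})=0$. Both are bigraded ideals of $R$, because $v_{w(\lambda+\lambda')}$ is proportional to $v_{w\lambda'}\ot v_{w\lambda}$. The ideal $I_w$ is admissible, $I^w$ is $U^+$-stable, and $I_1=0$.

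Let $d_{w,\lambda}$ span the line of elements of type $(\lambda,w\lambda)$, and put $d_w=d_{w,\rho}$. Thus $d_{1,\lambda}=K_{-2\lambda}$ and $D_i=d_{w_0,\omega_i}$ up to scalars, and
\[d_{w,\lambda}d_{w,\lambda'}\in\CC^\times d_{w,\lambda+\lambda'}.\]
Comparing weights gives $\partial_jd_{w,\lambda}\in I_w$. So by \eqref{eq:comm}, for $x\in X$ of weight $\gamma$,
\begin{equation}\label{eq:normal}
d_{w,\lambda}\,x\equiv q^{-(\lambda+w\lambda,\gamma)}x\,d_{w,\lambda}\pmod{XI_w}.
\end{equation}
The usual description of the Bruhat order by Demazure modules \cite[\S4.4, \S6.3]{J} says that $y\le w$ implies $I_y\subseteq I_w$, and that for regular $\lambda$,
\begin{equation}\label{eq:bruhat}
y\le w\iff d_{w,\lambda}\notin I_y\iff d_{y,\lambda}\notin I^w .
\end{equation}

\begin{Lemma}\label{lem:adm}\leavevmode
\begin{enumerate}
\item Let $\fa$ be an admissible ideal, and let $r$ be pure with $\partial_jr\in\fa$ for all $j$. Then $\fa+Rr$ and $(\fa:r)=\{s\in R: sr\in\fa\}$ are admissible ideals.
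\item An admissible ideal strictly containing $I_w$ contains some $d_{w,\lambda}$.
\item The element $d_w$ is regular in $R/I_w$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Both spaces in (1) are bigraded left ideals, and they are stable under $\partial_j$ by \eqref{eq:leibniz}.

For (2), choose a pure $r_\xi$ in the ideal but not in $I_w$, with $\mu$ maximal for its $\lambda$. Then $\xi$ vanishes on $\sum_jF_jU^-v_{w\lambda}$ but not on $U^-v_{w\lambda}$. Hence $\mu=w\lambda$.

The admissible ideal $(I_w:d_w)$ contains no $d_{w,\lambda}$, so it equals $I_w$. With \eqref{eq:normal}, this gives (3).
\end{proof}

\subsection{The cell of a prime ideal}
Let $X$ be Hamiltonian or equal to $R$, and let $\fp$ be an ideal of $X$. Call a pure element $r$ \emph{extreme modulo $\fp$} if $r\notin\fp$ but every nonempty word in the $\partial_j$ sends $r$ into $\fp$. By \eqref{eq:comm}, such an element is normal modulo $\fp$. So if $\fp$ is prime, a product of two extreme elements never lies in $\fp$.

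\begin{Lemma}\label{lem:cell}
Suppose that $\fp$ contains no $R(\lambda)$.
\begin{enumerate}
\item If no product of two extreme elements lies in $\fp$, there is $w\in W$ with $I_w\subseteq\fp$ and $d_{w,\lambda}\notin\fp$ for all $\lambda$.
\item If $X=R$ and $\fp$ is prime, there is $m\in W$ with $I^m\subseteq\fp$ and $d_{m,\lambda}\notin\fp$ for all $\lambda$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) An admissible subspace of $R(\lambda)$ that is not contained in $\fp$ contains an extreme element: take a pure element outside $\fp$ with $\mu$ maximal.

Let $r$ and $r'$ be extreme, of types $(\lambda,\mu)$ and $(\lambda',\mu')$. Applying \eqref{eq:comm} twice gives
\[rr'\equiv q^{-(\lambda+\mu,\lambda'-\mu')-(\lambda'+\mu',\lambda-\mu)}\,rr'\pmod\fp .\]
Since $rr'\notin\fp$, the exponent is zero. That is,
\begin{equation}\label{eq:inner}
(\mu,\mu')=(\lambda,\lambda').
\end{equation}
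Take $r=r'\in R(\rho)$. Then $\mu'$ has the same length as $\rho$, so $\mu'=w\rho$ for some $w$. For any extreme $r$ we then get $(\lambda-w^{-1}\mu,\rho)=0$. As $\lambda-w^{-1}\mu$ is a sum of positive roots, $\mu=w\lambda$.

Each $R(\lambda)$ contains an extreme element, so $d_{w,\lambda}\notin\fp$. The space $I_w\cap R(\lambda)$ contains none, so it lies in $\fp$.

(2) Use instead pure elements $r'\notin\fp$ that every nonempty word in the $E_j$ sends into $\fp$. By \eqref{eq:comm} with $x=r'$, we have $rr'\equiv q^{-(\lambda+\mu,\lambda'-\mu')}r'r$ for every pure $r$. So these elements are normal modulo $\fp$, and any two of them satisfy \eqref{eq:inner}. Now argue as in (1), taking $\mu$ minimal and using that $I^m$ is $U^+$-stable.
\end{proof}

\section{From one cell to the next}\label{sec:step}

In this section we define restriction to a Bruhat cell, and compare the restrictions to the cells of $y$ and $s_iy$.

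Let $\cM$ be the category of graded right $R$-modules $M$ with a locally finite action of $U^{\ge0}$, inducing the grading, such that $M\ot R\to M$ is $U^{\ge0}$-linear. It contains every Hamiltonian algebra and its $U$-stable ideals. The map $M\ot R\to M$ is a surjection in $\cM$. Hence every object has a resolution in $\cM$ by objects that are free over $R$.

\begin{Definition}
Put $R_w=(R/I_w)[d_w^{-1}]$. The \emph{restriction} of $M\in\cM$ to the cell $w$ is $M_w=M\ot_RR_w$.
\end{Definition}

For a Hamiltonian algebra $X$, the restriction $X_w=(X/XI_w)[d_w^{-1}]$ is an algebra, by \eqref{eq:normal}. All the $d_{w,\lambda}$ are invertible in it.

\begin{Proposition}\label{prop:step}
Let $w=s_iy>y$. The powers of $d_w$ form an Ore set in $R_y$ and in $X_y$. There is an isomorphism of graded vector spaces, natural in $M\in\cM$,
\[M_y[d_w^{-1}]\cong\bigoplus_{k\in\ZZ}M_w\,z^k,\]
where $z$ has weight $-\alpha_i$. For $M=X$ it is an isomorphism of algebras onto the skew Laurent extension of $X_w$ in which $zx=q^{-(\alpha_i,\gamma)}xz$ for $x$ of weight $\gamma$.
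\end{Proposition}

\begin{proof}
Write $\alpha=\alpha_i$, and write $E$ for the action of $E_i$. In this proof $X$ may also be $R$.

Since $E_iv_{y\lambda}=0$, the space $U^-v_{y\lambda}$ is $E_i$-stable. Hence $I_y$ is $E$-stable. The space $\sum_kE_i^kU^-v_{w\lambda}$ is $U^-$-stable and contains $v_{y\lambda}$, so
\begin{equation}\label{eq:dem}
U^-v_{y\lambda}=U^-v_{w\lambda}+E_iU^-v_{y\lambda}.
\end{equation}
Put $n=\langle y\rho,\alpha^\vee\rangle\ge1$. By Proposition \ref{prop:R}(2), we may normalize so that $d_w=E^nd_y$, and then $Ed_w=0$.

\emph{Step 1: the Ore condition.} Call a pure element of type $(\rho,y\rho-k\alpha)$ a \emph{string element}. If $r_\xi$ is one, then comparing weights shows that $r_{\xi\circ f_a}\in I_y$ unless $\beta_a$ is a multiple of $\alpha$. So in $X/XI_y$, formula \eqref{eq:comm} becomes
\begin{equation}\label{eq:string}
r_\xi x=q^{-(\rho+y\rho-k\alpha,\gamma)}x\,r_\xi+\sum_{j\ge1}(E^jx)\,r_j,
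\end{equation}
with string elements $r_j$. Taking $x=d_w$ shows that string elements $q$-commute with $d_w$. Now take $r_\xi=d_w$, and let the depth of $x$ be the least $j$ with $E^jx=0$. By Lemma \ref{lem:ore}, the powers of $d_w$ are Ore in $X/XI_y$. They remain so after inverting the normal element $d_y$, which $q$-commutes with $d_w$.

\emph{Step 2: a slice.} Put $M'=(M/MI_y)[d_w^{-1}]$, a right module over $R'$. Since $Ed_w=0$, the rule $E(md_w^{-k})=E(m)d_w^{-k}$ extends $E$ to a locally nilpotent operator on $M'$. The twisted Leibniz rule still holds. The element
\[z=(E^{n-1}d_y)\,d_w^{-1}\in R'\]
has weight $-\alpha$ and satisfies $Ez=1$.

Let $M^\circ$ be the kernel of $E$ on $M'$. For $m\in M^\circ$ of weight $\gamma$ and $k\ge1$,
\[E(mz^k)=q^{(\alpha,\gamma)}\bigl(1+q^{-(\alpha,\alpha)}+\dots+q^{-(k-1)(\alpha,\alpha)}\bigr)mz^{k-1},\]
and the scalar is nonzero. If $m\in M'$ is homogeneous and $E^{k+1}m=0$, subtracting a suitable multiple of $(E^km)z^k$ leaves an element killed by $E^k$. Thus the spaces $M^\circ z^k$ span $M'$. Applying the highest relevant power of $E$ to a relation among them shows that all its coefficients vanish. Therefore
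\begin{equation}\label{eq:slice}
M'=\bigoplus_{k\ge0}M^\circ z^k,\qquad M^\circ z^k\cong M^\circ.
\end{equation}

Every element of the subalgebra $X^\circ$ has the form $x_0d_w^{-k}$, with $x_0\in X/XI_y$ and $Ex_0=0$. Applying \eqref{eq:string} to $E^{n-1}d_y$ and to $d_w$ gives
\begin{equation}\label{eq:z}
zx=q^{-(\alpha,\gamma)}xz\qquad\text{for $x\in X^\circ$ of weight $\gamma$.}
\end{equation}
So $X'$ is a skew polynomial ring over $X^\circ$, and $z$ is normal in it.

\emph{Step 3: setting $z=0$ gives the cell $w$.} Comparing weights gives $E^{n-1}d_y\in I_w$, so the ideal $I_wR'$ contains $z$. An element of $I_wR'\cap R^\circ$ can be written as $rd_w^{-k}$, with $r\in I_w$ and $Er\in I_y$. By \eqref{eq:dem} this forces $r\in I_y$. Hence $I_wR'=R'z$, and
\[M_w=M'/M'z\cong M^\circ .\]

\emph{Step 4: inverting $z$ gives the cell $y$.} Write $d_y=\sum_ka_kz^k$, where $a_k\in R^\circ$ has weight $\rho-y\rho+k\alpha$. By \eqref{eq:normal} we have $d_yz=q^{(\rho+y\rho,\alpha)}zd_y$. Comparing with \eqref{eq:z} shows that $a_k=0$ unless
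\[(\rho+y\rho,\alpha)=(\rho-y\rho+k\alpha,\alpha),\]
that is, unless $k=n$. Applying $E^n$ now gives $d_y\in\CC^\times d_wz^n$. Hence $M_y[d_w^{-1}]=M'[z^{-1}]$. The proposition follows from \eqref{eq:slice}, \eqref{eq:z} and Step 3.
\end{proof}

\begin{Corollary}\label{cor:step}
Let $w\in W$ and let $X$ be Hamiltonian.
\begin{enumerate}
\item The functor $M\mapsto M_w$ is exact on $\cM$, and $\Tor_j^R(M,R_w)=0$ for $M\in\cM$ and $j>0$.
\item Every graded ideal of $X_w$ equals $H_w$ for some $U$-stable ideal $H$ of $X$.
\item Suppose that $X$ is prime and $X_w\ne0$. Then $X_w$ is prime, with the same Goldie rank as $X$. Moreover, $H_w\neq0$ for every nonzero $U$-stable ideal $H$.
\end{enumerate}
\end{Corollary}
\begin{proof}
Each part is proved by induction on the length of $w$. For $w\neq1$, write $w=s_iy>y$.

(1) For $w=1$ the functor is an Ore localization. Otherwise it is a direct summand of the exact functor $M\mapsto M_y[d_w^{-1}]$. Applying it to a free resolution in $\cM$ gives the statement about $\Tor$.

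(2) Let $H\subseteq X$ be the preimage of a graded ideal of $X_1$. Let $a$ be $E_jK_{-2\rho}$ or $F_jK_jK_{-2\rho}$. These are nonzero multiples of $E_j\act K_{-2\rho}$ and $F_j\act K_{-2\rho}$, so they lie in $\cA$. Both satisfy
\[\Delta(a)=a\ot K_{-2\rho}+K_{\alpha_j-2\rho}\ot a.\]
By \eqref{eq:moment}, $(a\act x)K_{-2\rho}\in H$ for every homogeneous $x\in H$. As $K_{-2\rho}$ is invertible in $X_1$, we get $a\act x\in H$. So $H$ is $U$-stable.

For $w\ne1$, a graded ideal $\fa$ of $X_w$ gives a graded ideal $\bigoplus_k\fa z^k$ of $X_y[d_w^{-1}]$. By induction it equals $H_y[d_w^{-1}]=\bigoplus_kH_wz^k$ for some $U$-stable $H$. Thus $\fa=H_w$.

(3) For $w=1$, the ring $X_1$ is a nonzero localization of a prime noetherian ring. Otherwise $X_y\ne0$, so the claims hold for $X_y$. They pass to its nonzero localization $X_y[d_w^{-1}]$. This is a skew Laurent extension of $X_w$ by an automorphism preserving all graded ideals, so they pass to $X_w$.
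\end{proof}

\section{Transversality}\label{sec:trans}

Classically, conjugacy classes are transverse to the cells $B^-wB$. Consequently no component of $\overline C\cap\overline{B^-wB}$ lies in the boundary of the cell. In this section we prove the quantum version of that fact.

\begin{Theorem}\label{thm:trans}
Let $X$ be a Hamiltonian algebra. Then $\Tor^R_j(X,R/\fa)=0$ for all $j>0$ and all admissible ideals $\fa$. Moreover, the map $X/XI_w\to X_w$ is injective for every $w\in W$.
\end{Theorem}

\begin{proof}
By Lemma \ref{lem:adm}(3), there is an exact sequence of left $R$-modules
\begin{equation}\label{eq:cousin}
0\to R/I_w\to R_w\to C_w\to0 .
\end{equation}
The module $C_w$ is the increasing union of the submodules generated by the $d_w^{-k}$. These are isomorphic to $R/(I_w+Rd_w^k)$, and each $I_w+Rd_w^k$ is an admissible ideal strictly containing $I_w$. Thus the first assertion gives $\Tor_1^R(X,C_w)=0$, which implies the second.

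Suppose the first assertion fails, and let $\fa$ be a maximal admissible ideal for which it fails.

\emph{The ideal $\fa$ contains no $R(\lambda)$.} Suppose that $R(\lambda)\subseteq\fa$. For $r\in R(\lambda)$ we have $\Delta(r)\in U^{\ge0}\ot R(\lambda)$. So for $M\in\cM$ we can define
\[\ell_r:M\to M,\qquad \ell_r(m)=(r_{(1)}\act m)\,r_{(2)} .\]
This map commutes with morphisms in $\cM$, and its image lies in $M\fa$. It is $R$-linear, because for $s\in R$,
\[\ell_r(ms)=(r_{(1)}\act m)(r_{(2)}\act s)\,r_{(3)}=(r_{(1)}\act m)\,r_{(2)}s.\]
On $X$ it is left multiplication by $r$.

Now $\Tor^R_j(X,R/\fa)$ is a left $X$-module. If we compute it from a free resolution of $X$ in $\cM$, the action of $r$ is induced by $\ell_r$, and so it is zero. But $1\in XR(\lambda)$ by Proposition \ref{prop:R}(4). Hence all these $\Tor$ groups vanish, a contradiction.

\emph{No product of two extreme elements lies in $\fa$.} Suppose that $r,r'$ are extreme modulo $\fa$ and $rr'\in\fa$. Consider the exact sequence
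\[0\to R/(\fa:r')\to R/\fa\to R/(\fa+Rr')\to0 .\]
By Lemma \ref{lem:adm}(1), the ideals $(\fa:r')$ and $\fa+Rr'$ are admissible. Both strictly contain $\fa$. By maximality the outer terms have no higher $\Tor$ with $X$, so neither does $R/\fa$. This is a contradiction.

Lemmas \ref{lem:cell}(1) and \ref{lem:adm}(2) now show that $\fa=I_w$ for some $w$. By maximality, and because $\Tor$ commutes with increasing unions, $\Tor_j^R(X,C_w)=0$ for $j>0$. By Corollary \ref{cor:step}(1), $\Tor_j^R(X,R_w)=0$ for $j>0$. The long exact sequence of \eqref{eq:cousin} gives $\Tor^R_j(X,R/I_w)=0$ for $j>0$. This final contradiction proves the theorem.
\end{proof}

\section{The classification}\label{sec:class}

In this section we prove Theorems \ref{main} and \ref{main-prim}. In the first two subsections $X$ is any Hamiltonian algebra.

\subsection{Torus-stable primes}

\begin{Theorem}\label{thm:primes}
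The graded prime ideals of $X$ are exactly the proper ideals of the form $J+XI_w$, where $J$ is a $U$-stable prime and $w\in W$. The quotient by such an ideal has the same Goldie rank as $X/J$. For two such ideals, $J+XI_w\subseteq J'+XI_{w'}$ if and only if $J\subseteq J'$ and $w\le w'$.
\end{Theorem}

\begin{proof}
Call a proper $U$-stable ideal $J$ \emph{$U$-prime} if any two nonzero $U$-stable ideals of $Y=X/J$ have nonzero product. We first show that such an ideal is prime. By Theorem \ref{thm:trans}, $Y$ embeds in $Y_1$. By Corollary \ref{cor:step}(2), any two nonzero graded ideals of $Y_1$ have nonzero product. Conjugation by $d_1$ preserves graded ideals of $Y$, so the same holds in $Y$. Thus $Y$ is prime.

Let $J$ be a $U$-stable prime with $J+XI_w\ne X$, and put $Y=X/J$. By Theorem \ref{thm:trans}, $Y/YI_w$ embeds in $Y_w$. By Corollary \ref{cor:step}(3), $Y_w$ is prime with the same Goldie rank as $Y$. Conjugation by $d_w$ preserves graded ideals, so $Y/YI_w$ is prime as well, with the same Goldie rank.

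Conversely, let $\fp$ be a graded prime. It contains no $R(\lambda)$, by Proposition \ref{prop:R}(4). By Lemma \ref{lem:cell}(1), there is $w$ with $I_w\subseteq\fp$ and $d_w\notin\fp$. The element $d_w$ is normal, hence regular, modulo $\fp$. So $\fp$ is the preimage of a graded ideal of $X_w$. That ideal is $H_w$ for some $U$-stable ideal $H$. Applying Theorem \ref{thm:trans} to $X/H$ gives $\fp=H+XI_w$. The largest $U$-stable ideal $J$ inside $\fp$ is $U$-prime, hence prime. It contains $H$, so $\fp=J+XI_w$.

Finally, suppose that $J+XI_w\subseteq J'+XI_{w'}\neq X$. The image of $J$ in $X/J'$ restricts to zero on the cell $w'$. So $J\subseteq J'$, by Corollary \ref{cor:step}(1) and (3). By Theorem \ref{thm:trans}, $d_{w'}\notin J'+XI_{w'}$. Hence $d_{w'}\notin I_w$, and $w\le w'$ by \eqref{eq:bruhat}. The reverse implication is clear.
\end{proof}

\subsection{The cells that occur}
It remains to decide when $J+XI_w$ is proper. Replacing $X$ by $X/J$, we may assume that $X$ is prime and $J=0$. Put
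\[W(X)=\{w\in W: XI_w\neq X\}.\]
This set contains $1$ and is closed downwards in the Bruhat order.

Let $\fc=\bigoplus_\lambda\ker(R(\lambda)\to X)$, a bigraded $U^+$-stable ideal of $R$. Let $\fr$ be the intersection of the primes of $R$ containing $\fc$. As $R$ is noetherian, $\fr^c\subseteq\fc$ for some $c$.

\begin{Lemma}\label{lem:rad}\leavevmode
\begin{enumerate}
\item If $w\in W(X)$, then no $d_{w,\lambda}$ is nilpotent in $X$. If $w\notin W(X)$, then $d_w$ is nilpotent in $X$.
\item Let $\lambda$ be regular. If $r\in R(\lambda)$ lies in $I^{y}$ for all $y\in W(X)$, then $r\in\fr$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) If $w\in W(X)$, then $X_w\neq0$ by Theorem \ref{thm:trans}, and $d_{w,\lambda}$ is invertible in $X_w$.

Suppose instead that $XI_w=X$. Make $M=X\ot\CC[P]$ an object of $\cM$ by letting $U^{\geq0}$ act on $X$ and setting
\[(x\ot e^\nu)\,r=xr\ot e^{\nu+\lambda}\qquad(r\in R(\lambda)).\]
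Then $MI_w=M$, so $M_w=0$. The element $1\ot e^0$ generates a subobject isomorphic to $R/\fc$. By exactness $(R/\fc)_w=0$, so $d_w^k\in\fc+I_w$ for some $k$. Both ideals are bigraded, and $I_w$ has no nonzero element of type $(k\rho,kw\rho)$. Hence $d_w^k\in\fc$.

(2) Let $\fp\supseteq\fc$ be a prime of $R$. If $\fp$ contains some $R(\nu)$, then it contains some $R(\omega_j)$, because $R(\omega_j)R=RR(\omega_j)$. In that case it contains $R(\lambda)$. Otherwise, Lemma \ref{lem:cell}(2) gives $y$ such that $I^y\subseteq\fp$ and no power of $d_y$ lies in $\fp$. Then $y\in W(X)$ by (1). In both cases $r\in\fp$.
\end{proof}

\begin{Theorem}\label{thm:interval}
Let $X$ be a prime Hamiltonian algebra, and let $\Pi$ be the set of $i$ for which $D_i$ is nilpotent in $X$. Then $W(X)=\{w: w\le w_0w_\Pi\}$. The element $w_0w_\Pi$ is an involution and fixes $\alpha_i$ for all $i\in\Pi$.
\end{Theorem}

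\begin{proof}
Let $m$ be a maximal element of $W(X)$. We must show that $m=w_0w_\Pi$. By \eqref{eq:bruhat} and maximality, for regular $\lambda$,
\begin{equation}\label{eq:max}
d_{m,\lambda}\in I^y\quad\text{for all }y\in W(X)\setminus\{m\}.
\end{equation}

\emph{Step 1: $\lambda-m\lambda$ is dominant for every regular $\lambda\in P^+$.} Put $d=d_{m,\lambda}$ and fix $i$. For $k\ge1$, the element $E_i^k\act d$ lies in $I^m$, by comparing weights. It lies in $I^y$ for every other $y\in W(X)$, by \eqref{eq:max}. So it lies in $\fr$.

Choose $b\ge1$ with $E_i^{b+1}\act d=0$. By the Leibniz rule, $E_i^{bc}\act d^n$ is a linear combination of products of $n$ factors $E_i^{k}\act d$. In each nonzero product, at least $c$ factors have $k\ge1$. Therefore $E_i^{bc}\act d^n=0$ in $X$, for every $n$.

On the other hand, $d^n$ is a nonzero vector of weight $n(\lambda-m\lambda)$ in the integrable module $X$. The representation theory of $U_q(\mathfrak{sl}_2)$ gives $n\langle\lambda-m\lambda,\alpha_i^\vee\rangle>-bc$. As $n$ is arbitrary, the claim follows.

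\emph{Step 2: the shape of $m$.} By Step 1, $\alpha_i-m^{-1}\alpha_i$ is a nonnegative combination of simple roots. So $m^{-1}\alpha_i$ is either negative or equal to $\alpha_i$. Let $\Sigma$ be the set of $i$ for which it equals $\alpha_i$.

The element $m^{-1}w_\Sigma$ sends $\alpha_i$ to a negative root for $i\in\Sigma$. For $j\notin\Sigma$, the root $m^{-1}w_\Sigma\alpha_j$ is congruent to $m^{-1}\alpha_j$ modulo the span of the roots in $\Sigma$. The root $m^{-1}\alpha_j$ is negative and lies outside that span, so $m^{-1}w_\Sigma\alpha_j$ is negative too. Hence $m^{-1}w_\Sigma=w_0$.

Since $m$ fixes the roots in $\Sigma$, it commutes with $w_\Sigma$. So $m=w_\Sigma w_0=w_0w_\Sigma$, and $m$ is an involution.

\emph{Step 3: $\Sigma=\Pi$.} Every $E_j$ kills $D_i$. By \eqref{eq:comm}, $D_i$ therefore $q$-commutes with every pure element. Apply Lemma \ref{lem:ore} to \eqref{eq:comm} with $r_\xi=D_i$, where the depth of $x$ is the least $k$ such that all words of length $k$ in the $E_j$ kill $x$. This shows that the powers of $D_i$ are Ore in $X$. Thus $D_i$ is either nilpotent or regular.

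If $i\notin\Sigma$, then $m\omega_i=w_0\omega_i$. So $D_i$ is proportional to $d_{m,\omega_i}$, which is not nilpotent.

If $i\in\Sigma$, then $m\omega_i\ne w_0\omega_i$, so $D_i\in I^m$. By \eqref{eq:max} and Lemma \ref{lem:rad}(2), $D_id_m\in\fr$. Hence $D_i^cd_m^c=0$ in $X$, while $d_m^c\neq0$. So $D_i$ is not regular, and it is nilpotent.
\end{proof}

Taking $X=\cA$ in Theorem \ref{thm:primes} and $X=\cA/J$ in Theorem \ref{thm:interval} proves Theorem \ref{main}.

\subsection{Primitive ideals}\label{sec:prim}
From now on $q$ is transcendental. The algebras $U$ and $\cA$ are noetherian of countable dimension over $\CC$. Hence they are Jacobson rings, their locally closed primes are primitive, and their primitive ideals are rational \cite[\S II.7]{BG}. The center $Z$ of $U$ lies in $\cA$. We need two further results.

\begin{Theorem}[{Joseph--Letzter \cite{JL95}; see \cite[\S8.4]{J}}]\label{thm:duflo}
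Every primitive ideal of $U$ is the annihilator of some $L(t)$.
\end{Theorem}

By the Harish-Chandra isomorphism, $L(t)$ and $L(t')$ have the same central character exactly when $t^2q^{2\rho}$ and $t'^2q^{2\rho}$ are $W$-conjugate. In particular, each central character comes from finitely many $t$.

\begin{Theorem}[{Goodearl--Letzter \cite{GL}; see \cite[II.2.13, II.8.4, II.8.14]{BG}}]\label{thm:GL}
Let $Y$ be a noetherian $\CC$-algebra of countable dimension, with a rational action of $T$ and finitely many $T$-stable primes. Then the primitive, locally closed and rational primes of $Y$ coincide.

Let $\fp$ be a $T$-stable prime. The center of the localization of $Y/\fp$ at its regular homogeneous elements is isomorphic to $\CC[\Gamma]$, where $\Gamma$ is the lattice of weights of that center. The primitive ideals with largest $T$-stable subideal $\fp$ form one $T$-orbit, homeomorphic to $\operatorname{Max}\CC[\Gamma]$.
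\end{Theorem}

\begin{proof}[Proof of Theorem \ref{main-prim}]
Fix a maximal ideal $\mathfrak m$ of $Z$. We claim that the $U$-stable primes of $\cA$ containing $\mathfrak m$ are exactly the $J(t)$ containing $\mathfrak m$.

If $H$ is a $U$-stable ideal of $\cA$, then $HL(t)$ is a $U$-submodule of $L(t)$. So $J(t)$ is $U$-prime, and hence prime.

Conversely, let $J\supseteq\mathfrak m$ be a $U$-stable prime. The localization $\cA_1$ is the subalgebra of $U$ generated by the $E_i$, the $F_iK_i$ and the $K_{2\lambda}$. Hence $U=\bigoplus_{\nu\in P/2P}K_\nu\cA_1$. It follows that $UJ$ is an ideal of $U$ and that $UJ\cap\cA=J_1\cap\cA=J$, the last equality by Theorem \ref{thm:trans}. As $U$ is Jacobson, Theorem \ref{thm:duflo} shows that the radical of $UJ$ is a finite intersection of annihilators of modules $L(t)$. So $J$ contains a product of ideals $J(t)$, each of which contains $J$. Being prime, $J$ equals one of them. This proves the claim.

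By Theorem \ref{main}, the algebra $\cA/\mathfrak m\cA$ therefore has finitely many $T$-stable primes, namely the $\fp(J(t),w)$ with $J(t)\supseteq\mathfrak m$. Every rational prime of $\cA$ contains some $\mathfrak m$. So Theorem \ref{thm:GL} gives all the assertions except the bounds on $\Gamma$.

For the upper bound, a central element of weight $\gamma\in\Gamma$ commutes with every $d_{w,\lambda}$. By \eqref{eq:normal}, $(\lambda+w\lambda,\gamma)=0$ for all $\lambda\in P^+$. Hence $w\gamma=-\gamma$. Also $\gamma\in Q$, since all weights of $\cA$ lie in $Q$.

For the lower bound, let $\nu\in P$ satisfy $w\nu=-\nu$, and write $\nu=\lambda-\lambda'$ with $\lambda,\lambda'\in P^+$. By \eqref{eq:normal}, $d_{w,\lambda}d_{w,\lambda'}^{-1}$ is central. Its weight is $2\nu$.
\end{proof}

\section{The formula for the involution $m(J)$}\label{sec:typeA}

In this section we turn the definition of $\Pi(J(t))$ into a condition on the highest weight vector, and solve that condition for $SL_N$.

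\subsection{A test on the highest weight vector}
Let $v$ be the highest weight vector of $L(t)$. For $u\in U$, let $\varphi_t(u)$ be the coefficient of $v$ in $uv$. It is a regular function of $t\in T$.

Put $\cV_{i,n}=U\act D_i^n$. This is a simple module of highest weight $n(\omega_i-w_0\omega_i)$. The lowest weight vector of $\cV_{i,1}$ is $D_i^-=\langle\xi|L_{V(\omega_i)}|v_{w_0\omega_i}\rangle$, with $\xi$ dual to $v_{\omega_i}$. The formula for $\cR^{-1}$ shows that $D_i^-=\delta_iK_\nu$ for some $\delta_i\in U^-$ and $\nu\in P$. Since $F_j\act D_i^-=0$ for all $j$, the element $D_i^-$ commutes with $U^-$.

\begin{Lemma}\label{lem:test}\leavevmode
\begin{enumerate}
\item An ad-stable subspace $\cV\subseteq U$ kills $L(t)$ if and only if $\varphi_t(\cV)=0$.
\item $D_i^n\in J(t)$ if and only if $\delta_i^nv=0$. For fixed $n$, this condition is Zariski closed in $t$.
\end{enumerate}
\end{Lemma}
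\begin{proof}
The space $\cV v$ is stable under $U^{\ge0}$. So it is either zero or contains $v$. If it is zero, then $\cV Uv=U\cV v=0$. This proves (1), and applying (1) to $\cV_{i,n}$ gives the closedness in (2).

The module $\cV_{i,n}$ is the image under multiplication of the Cartan component of $\cV_{i,1}^{\ot n}$. Hence its lowest weight vector is $(D_i^-)^n$. This element commutes with $U^-$, so it kills $L(t)=U^-v$ exactly when it kills $v$.
\end{proof}

\subsection{The case of $SL_N$}
Now let $G=SL_N$, so that $x_j/x_{j+1}=q^2t(\alpha_j)^2$.

\begin{Lemma}\label{lem:swap}
Suppose that $x_j/x_{j+1}\notin q^{2\ZZ}$. Define $t'\in T$ by
\[t'(\lambda)=t(\lambda)\bigl(q\,t(\alpha_j)\bigr)^{-(\lambda,\alpha_j)}.\]
Then passing from $t$ to $t'$ exchanges $x_j$ and $x_{j+1}$, and $J(t)=J(t')$.
\end{Lemma}
\begin{proof}
The first claim is a direct computation.

Let $u\in\Ann_UL(t)$ have weight zero. By the triangular decomposition, there is a polynomial $g$ in the $K_\lambda$ and the Casimir element of the $j$th copy of $U_q(\mathfrak{sl}_2)$ such that $u$ acts as $g$ on the vectors $F_j^kv$, in every highest weight module. The Casimir element has the same value $c$ for $t$ and for $t'$.

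By the hypothesis on $t$, all the vectors $F_j^kv\in L(t)$ are nonzero. So the function $g(\,\cdot\,,c)$ on $T$ vanishes at $tq^{-k\alpha_j}$ for all $k\ge0$. These points are Zariski dense in the curve $\{\lambda\mapsto t(\lambda)s^{(\lambda,\alpha_j)}: s\in\CC^\times\}$, which contains $t'$. Hence $\varphi_{t'}(u)=0$.

By Lemma \ref{lem:test}(1), $\Ann_UL(t)\subseteq\Ann_UL(t')$. The other inclusion follows by symmetry.
\end{proof}

We will use two classical facts.
\begin{enumerate}
\item[(C1)] The center of $U(\mathfrak n^-)\subset U(\mathfrak{sl}_N)$ is a polynomial ring on the lower left $k\times k$ minors, for $1\le k\le N/2$ \cite{Di}.
\item[(C2)] The associated variety of the annihilator of the simple $\mathfrak{sl}_N$-module of highest weight $\lambda$ is the closure of a nilpotent orbit. To find its Jordan type, split $\lambda+\rho$ into subsequences according to classes modulo $\ZZ$, and add their Robinson--Schensted shapes row by row (\cite{BV,J85}; see \cite{BMW} for this formulation). By Schensted's theorem, the number of Jordan blocks is the greatest length of a strictly decreasing subsequence of $\lambda+\rho$ with integer differences.
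\end{enumerate}

\begin{Proposition}\label{prop:A}
Let $1\le k\le N/2$. Then $D_k$ is nilpotent modulo $J(t)$ if and only if $p(t)>N-k$.
\end{Proposition}

\begin{proof}
\emph{Suppose that $p(t)>N-k$.} Fix a chain of length $p=N-k+1$. Let $Y\subseteq T$ be the set of points at which the ratios $x_{j_a}/x_{j_{a+1}}$ have the same values as at $t$. Call a point of $Y$ \emph{general} if $x_j/x_{j'}\notin q^{2\ZZ}$ whenever $j$ is outside the chain and $j'\neq j$. Such points are Zariski dense in $Y$. By Lemma \ref{lem:test}(2), it suffices to find one $n$ such that $\cV_{k,n}$ kills $L(t')$ for every general $t'\in Y$.

By Lemma \ref{lem:swap}, for a general $t'$ we may move the chain to the positions $1,\dots,p$. Then $S=U_q(\mathfrak{sl}_p)v$ is finite-dimensional, and its dimension depends only on the fixed ratios. It is a sum of weight spaces of $L(t')$, and a direct summand as a $U_q(\mathfrak{sl}_p)$-module. Restricting to $S$ and projecting back gives a $U_q(\mathfrak{sl}_p)$-linear map
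\[\cV_{k,n}\to\End(S).\]

The highest weight of $\cV_{k,n}$ is $\mu=(n^k,0^{N-2k},(-n)^k)$. By the Gelfand--Tsetlin rule, every $\mathfrak{gl}_p$-constituent $\nu$ of it satisfies $\nu_1\ge\mu_k=n$ and $\nu_p\le\mu_p=-n$. So every constituent has dimension greater than $2n$. If $2n\ge(\dim S)^2$, the map above is zero. Then $\varphi_{t'}(\cV_{k,n})=0$, and Lemma \ref{lem:test}(1) applies.

\emph{Suppose that $D_k$ is nilpotent modulo $J(t)$.} By Lemma \ref{lem:swap}, we may assume that the classes of the $x_j$ modulo $q^{2\ZZ}$ occupy consecutive blocks. This changes neither $J(t)$ nor $p(t)$. By Lemma \ref{lem:test}(2), $\delta_k^nv=0$ for some $n$.

Let $\mathfrak l$ be the Levi subalgebra given by the blocks. We claim that $L(t)$ is parabolically induced from the simple $U_q(\mathfrak l)$-module of highest weight $t$. Consider a singular vector of the induced module, of weight $tq^{-\beta}$. By the Harish-Chandra isomorphism, the numbers $x_jq^{-2(\beta,\epsilon_j)}$ are a permutation of the $x_j$. This permutation preserves each block. Taking the product over a block shows that $\beta$ lies in the root lattice of $\mathfrak l$. So the vector lies in the inducing module, which is simple, and $\beta=0$. This proves the claim.

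Consequently, the annihilator of $v$ in $U^-$ depends only on the values $t(\alpha_j)$ for the simple roots $\alpha_j$ of $\mathfrak l$. It does not depend on their signs, since these can be changed by automorphisms fixing the $F_j$. We may therefore replace $t$ by $q^\lambda$, where $\lambda$ is the rational weight with
\[q^{2(\lambda+\rho,\alpha_j)}=x_j/x_{j+1}\ \text{ inside a block},\qquad(\lambda+\rho,\alpha_j)=1/N\ \text{ between blocks}.\]
This preserves $p(t)$ and the equation $\delta_k^nv=0$.

Now we specialize the transcendental element $q^{1/N}$ to $1$. Rescale $\delta_k$ so that it has a nonzero specialization $\bar\delta_k\in U(\mathfrak n^-)$. The element $\delta_k$ commutes with each $F_j$ up to a power of $q$, so $\bar\delta_k$ is central. By (C1) and its weight, $\bar\delta_k$ is a multiple of the lower left $k\times k$ minor.

For every word $u$ in the $E_j$, we have $\varphi_t(u\delta_k^n)=0$. These equations specialize. They show that $\bar\delta_k^{\,n}$ kills the highest weight vector of the simple $\mathfrak{sl}_N$-module of highest weight $\lambda$. Being central in $U(\mathfrak n^-)$, it kills the whole module.

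Thus a $k\times k$ corner minor vanishes on the orbit closure in (C2). That closure therefore does not contain the orbit of Jordan type $(2^k,1^{N-2k})$. Every partition of $N$ with at most $N-k$ parts dominates $(2^k,1^{N-2k})$. So the orbit has more than $N-k$ Jordan blocks, and $p(t)>N-k$ by (C2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-A}]
By Theorem \ref{thm:interval}, the set $\Pi=\Pi(J(t))$ is stable under $-w_0$, that is, under $k\mapsto N-k$. Proposition \ref{prop:A} then gives $\Pi=\{l+1,\dots,N-l-1\}$. Hence $m=w_0w_\P$ is the stated product of transpositions.

Put $n_w(a,b)=\#\{j\le a:w(j)\ge b\}$. Then $w\le m$ if and only if $n_w(a,b)\le n_m(a,b)$ for all $a,b$. Direct inspection gives
\[n_m(a,b)=\min\bigl(a,\ N-b+1,\ l+\max(0,a-b+1)\bigr).\]
Taking $b=a+1$ shows that $w\le m$ implies $\cross(w)\le l$. The converse holds because every $w$ satisfies
\[n_w(a,b)\le\min\bigl(a,\ N-b+1,\ \cross(w)+\max(0,a-b+1)\bigr).\]
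Finally, $\cross(w)\le\lfloor N/2\rfloor$ for all $w$. So $\cross(w)\le l$ is equivalent to $\cross(w)+p(t)\le N$.
\end{proof}

\end{document}
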